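\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf x}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calF}{\mathcal F}
\newcommand{\pa}[1]{\left( #1 \right)}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\newtheorem*{AssU}{Assumption $\mathbf U_0$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

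\title{The particle approximation of quasi-stationary distributions:
a short proof of the time-uniform concentration bounds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the time-uniform exponential bound of Journel and Rousset for
Fleming-Viot, or Feynman-Kac, particle systems in continuous time. Their bias, $L^p$ and
concentration estimates follow from the same inequality. The constants are explicit, and the
assumptions on the \textit{carr\'e du champ} and on the domain of the generator are no longer
needed. The proof rests on one observation: over a short time, the unnormalized error is a sum of
bounded martingales, one per particle, and any product of distinct ones is again a martingale.
\end{abstract}

\section{Introduction}

Consider a time-homogeneous Markov process $(X_t)_{t\geqslant0}$ on a space $E$ and a bounded
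measurable potential $V:E\to\R$. The Feynman-Kac semi-group and its normalized version are
\[
Q_tf(x):=\E\pa{f(X_t)\,\ee^{-\int_0^tV(X_s)\dd s}\;\middle|\;X_0=x},
\qquad
\Phi_t(\eta)(f):=\frac{\eta Q_tf}{\eta Q_t\one}.
\]
For $V\geqslant0$, $\Phi_t(\eta)$ is the law at time $t$ of the process killed at rate $V$, given
that it has survived. The Fleming-Viot system approximates this law by the empirical measure
$\eta^N_t$ of $N$ particles, which move like $X$ and jump at rate $V$ onto a uniformly chosen
particle. In order to reach the quasi-stationary distribution in this way, one needs bounds that do
not depend on $t$ for the error
\[
\Delta_t(f):=\eta^N_t(f)-\Phi_t(\eta^N_0)(f).
\]

The main theorem of Journel and Rousset \cite[Theorem~2.8]{JR} is such a bound, valid for this
system and for its mean-field variants:
\begin{equation}\label{eq:JR}
\sup_{t\geqslant0}\E\,\ee^{N\Delta_t(f)}\leqslant
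\exp\Big(C'\ee^{C'\norm f_\infty}
\big[N\big(\calN_1(f)^2+\calN_2(f)^2\big)+\calN_1(f)+\calN_2(f)\big]\Big).
\end{equation}
The semi-norm $\calN_1$ measures the convergence of the semi-group, which is assumed uniform in the
starting point. The semi-norm $\calN_2$ measures the decay of its \textit{carr\'e du champ}, that
is, of its gradient when $X$ is a diffusion. The proof in \cite{JR} applies the generator of the
particle system to the exponential of the backward error process
$t\mapsto\Phi_{T-t}(\eta^N_t)(f)$. The result is expanded with flat and discrete derivatives on the
space of measures, and the second order terms are estimated through an exponential
\textit{carr\'e du champ}. The $L^p$ bounds require a separate argument, based on a
Burkholder-Davis-Gundy inequality and an analysis of jumps.

The aim of this note is to give an elementary proof of the stronger inequality
\begin{equation}\label{eq:main}
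\sup_{t\geqslant0}\E\,\ee^{N\Delta_t(f)}\leqslant\exp\pa{C\calN_1(f)+C^2N\calN_1(f)^2},
\end{equation}
with none of these tools, and with no assumption on the \textit{carr\'e du champ} or on the domain
of the generator (Theorem~\ref{thm:main}). The bias, $L^p$ and concentration bounds of \cite{JR}
follow from \eqref{eq:main} in a few lines (Corollary~\ref{cor:main}).

The idea is the following. Over a time interval of bounded length, $N$ times the error of the
\emph{unnormalized} estimator is a sum $M^1+\dots+M^N$ of bounded martingales, one per particle.
The particles move independently and are selected one at a time, so that every product of distinct
$M^i$ is a martingale. Hoeffding's convexity argument needs nothing more, and gives the same bound as
for independent variables. It replaces the exponential by an expression that is affine in each
$M^i$, which is why no second order term appears. The scalar inequality
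$\ee^x\leqslant x+\cosh2x$ then takes care of the normalization, and the errors of successive
intervals are summed using the stability of $\Phi$.

Most of the ingredients are classical. Sampling the backward error process on a time grid gives the
telescoping sum of Del~Moral and Guionnet \cite{DG}, see also \cite[Chapter~7]{DM}. This sum
underlies the time-uniform concentration inequalities known in discrete time \cite{DR}, where the
particles are conditionally independent at each step. The unbiased unnormalized estimator in
continuous time and its analysis on a finite horizon are due to Del~Moral and Miclo \cite{DMi}, and
our estimate of the bias of a ratio is standard in this literature. Martingales attached to
individual particles are used for $L^2$ estimates and central limit theorems by Villemonais
\cite{Vi} and by C\'erou, Delyon, Guyader and Rousset \cite{CDGR}. That Hoeffding's argument
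\cite{Ho} applies to bounded variables whose products are centered, called multiplicative systems,
goes back to Azuma \cite{Az}, see also \cite{Ka}. Our contribution is to notice that the particle
martingales form such a system, and that this is enough for \eqref{eq:main}.

We know of no proof of \eqref{eq:JR} other than that of \cite{JR}. Time-uniform moment and bias
bounds in continuous time were obtained earlier by Rousset \cite{Ro}, and Arnaudon and Del~Moral
\cite{AD} developed a related backward perturbation analysis. Recent time-uniform results concern
settings that are not considered here, namely hard killing \cite{CCJS} and unbounded potentials in
discrete time \cite{DGJ}.

Section~\ref{sec:results} contains the setting, the statements and an example. In
Section~\ref{sec:proof} the theorem is deduced from two propositions, which are proved in
Section~\ref{sec:props}. No result of \cite{JR} is used in the proofs.

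\section{Precise Results and Examples}\label{sec:results}

\subsection{Notations}

We write $\mathcal B(E)$ for the bounded measurable functions on $E$, $\one$ for the constant
function $1$, $\osc f=\sup f-\inf f$, and $\eta(f)$ or $\eta f$ for $\int f\dd\eta$. The empirical
measure of $\x=(x_1,\dots,x_N)\in E^N$ is $\eta_\x=\frac1N\sum_i\delta_{x_i}$. The formula for
$\Phi_s(\mu)$ makes sense for any finite positive measure $\mu\neq0$, and
\begin{equation}\label{eq:flow}
\Phi_s(z\mu)=\Phi_s(\mu)\quad\text{for }z>0,\qquad\Phi_s(\mu Q_t)=\Phi_{s+t}(\mu).
\end{equation}

\subsection{Basic considerations}

As in \cite{JR}, $E$ is a standard Borel space and $X$ is progressively measurable, jointly with
its starting point. We say that a bounded progressive process $Y$ has \emph{drift} $b$ if $b$ is
bounded and progressive and $Y_s-\int_0^sb_r\dd r$ is a martingale. The only rule of stochastic
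calculus that we need is integration by parts. If $a_s=a_0+\int_0^s\dot a_r\dd r$, with $a_0$
constant and $\dot a$ bounded and progressive, then
\begin{equation}\label{eq:ibp}
aY\ \text{ has drift }\ \dot aY+ab .
\end{equation}
This does not require any regularity of the paths. Indeed, for $r\leqslant s$, write
$a_sY_s-a_rY_r=a_r(Y_s-Y_r)+\int_r^s\dot a_vY_s\,\dd v$. Under the conditional expectation at time
$r$, one may replace $Y_s-Y_r$ by $\int_r^sb$, and $Y_s$ in the integral by $Y_v+\int_v^sb$.
Fubini's theorem then gives \eqref{eq:ibp}.

\subsection{Mathematical setting}

Selection is described by a positive kernel $K_\eta(x,\dd y)$, measurable in $(\eta,x)$, whose
total mass is at most a constant $K_\ast>0$. The jump operator
$S_\eta f(x):=\int(f(y)-f(x))K_\eta(x,\dd y)$ is required to satisfy
\begin{equation}\label{eq:compat}
\eta(S_\eta f)=\eta(V)\eta(f)-\eta(Vf)
\end{equation}
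for all probability measures $\eta$ and all $f\in\mathcal B(E)$. The Fleming-Viot system
corresponds to $K_\eta(x,\dd y)=V(x)\eta(\dd y)$.

The particle system $\X_t=(X^1_t,\dots,X^N_t)$ starts from an arbitrary, possibly random,
configuration. Its filtration is $(\calF_t)$, and $\eta^N_t:=\eta_{\X_t}$. Between the rings of a
Poisson clock of rate $\nu=NK_\ast$, the particles move as independent copies of $X$. At a ring, if
the configuration is $\x$, an index $i$ is drawn uniformly. Particle $i$ is sent into $\dd y$ with
probability $K_{\eta_\x}(x_i,\dd y)/K_\ast$, and otherwise stays in place. This is the system of
\cite{JR}: its generator is that of $N$ independent copies of $X$, plus the bounded operator
\[
\calS F(\x):=\sum_{i=1}^N\int\big(F(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_N)-F(\x)\big)
K_{\eta_\x}(x_i,\dd y).
\]
In integrated form, the semi-group $\bT$ of the system and the semi-group $\bP$ of the independent
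copies are related by the usual Duhamel formula\footnote{Conditioning on the last ring before
$v\leqslant s$ gives
$\ee^{\nu v}\bT_v\bP_{s-v}=\bP_s+\int_0^v\ee^{\nu r}\bT_r(\nu+\calS)\bP_{s-r}\dd r$. Hence, for
bounded measurable $F$, the map $v\mapsto\bT_v\bP_{s-v}F(\x)$ is absolutely continuous with
derivative $\bT_v\calS\bP_{s-v}F(\x)$.}
\begin{equation}\label{eq:duhamel}
\bT_s=\bP_s+\int_0^s\bT_r\,\calS\,\bP_{s-r}\,\dd r .
\end{equation}

Adding a constant to $V$, with the same kernel $K_\eta$, affects neither $\Phi$ nor
\eqref{eq:compat}, and only shifts the number $\lambda$ below. We therefore assume from now on that
\[
0\leqslant V\leqslant\Lambda,\qquad\text{where }\Lambda:=\max(K_\ast,\osc V).
\]

\subsection{Main assumptions and results}

\begin{AssU}
There are a vector space $\mathcal A\subset\mathcal B(E)$ with a semi-norm $\calN_1$, constants
$\lambda\in\R$ and $c_-,C_+>0$, a probability measure $\eta_\infty$, and a non-increasing
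integrable function $w_1:[0,\infty)\to[0,\infty)$, such that for all $t\geqslant0$, $x\in E$ and
$f\in\mathcal A$,
\begin{gather}
c_-\leqslant\ee^{\lambda t}Q_t\one(x)\leqslant C_+,\label{eq:U1}\\
\big|\ee^{\lambda t}Q_t\big(f-\eta_\infty(f)\big)(x)\big|\leqslant w_1(t)\,\calN_1(f).\label{eq:U2}
\end{gather}
\end{AssU}

Together with the boundedness of $V$ and $K_\eta$, these are the first three of the five conditions
in the main assumption of \cite{JR}. We drop the two conditions on the \textit{carr\'e du champ},
as well as the separate assumption on the domain of the generator.

\begin{thm}\label{thm:main}
Let Assumption $\mathrm U_0$ hold, and set
\[
C:=\frac{50\,\ee^2\,C_+^2}{c_-^3}\Big(w_1(0)+\Lambda\int_0^\infty w_1(t)\dd t\Big).
\]
Then, for every $N\geqslant1$, every initial condition and every $f\in\mathcal A$,
\[
\sup_{t\geqslant0}\E\pa{\ee^{N\pa{\eta^N_t(f)-\Phi_t(\eta^N_0)(f)}}}
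\leqslant\exp\pa{C\calN_1(f)+C^2N\calN_1(f)^2}.
\]
In particular, \eqref{eq:JR} holds with $C'=\max(C,C^2)$, whatever the semi-norm $\calN_2$.
\end{thm}

The next statement contains Theorem~2.7 and Corollary~2.9 of \cite{JR}.

\begin{cor}\label{cor:main}
Let Assumption $\mathrm U_0$ hold, let $f\in\mathcal A$, and let $\sigma>0$ satisfy
$\sigma\geqslant C\calN_1(f)$. For all $N\geqslant1$, $t\geqslant0$, $u\geqslant0$ and
$p\geqslant1$,
\[
\abs{\E\,\Delta_t(f)}\leqslant\frac\sigma N,\qquad
\mathbb P\pa{\abs{\Delta_t(f)}\geqslant u}\leqslant2\ee^{1/2}\exp\pa{-\frac{Nu^2}{6\sigma^2}},
\qquad
\E\abs{\Delta_t(f)}^p\leqslant\frac{C_p\,\sigma^p}{N^{p/2}},
\]
where $C_p$ depends only on $p$. The second bound also holds for
$\limsup_{t\to\infty}\mathbb P(|\eta^N_t(f)-\eta_\infty(f)|\geqslant u)$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} applied to $\pm\theta f$, with $\theta\geqslant0$, gives
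\[
\E\,\ee^{\pm\theta N\Delta_t(f)}\leqslant\exp\pa{\theta\sigma+N\theta^2\sigma^2}
\leqslant\exp\pa{\tfrac12+\tfrac32N\theta^2\sigma^2}.
\]
The first inequality, with Jensen's inequality and $\theta\to0$, bounds the bias. The second one,
with Markov's inequality and $\theta=u/(3\sigma^2)$, bounds the tail. Integrating the tail against
$pu^{p-1}\dd u$ bounds the moments. Finally, \eqref{eq:U1} and \eqref{eq:U2} give
$|\Phi_t(\eta^N_0)(f)-\eta_\infty(f)|\leqslant w_1(t)\calN_1(f)/c_-$, which tends to $0$. The last
claim follows since the tail bound is continuous in $u$.
\end{proof}

\subsection{Examples}

Assumption $\mathrm U_0$ holds whenever the assumptions of \cite{JR} do, and it allows
discontinuous test functions. For instance, for a uniformly elliptic diffusion with Lipschitz
coefficients on a compact connected manifold, it holds for smooth $f$ with
$\calN_1=\norm\cdot_\infty$, see \cite[Example~2.6]{JR}. For fixed $t$ and $x$, \eqref{eq:U2} is
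then a bound on the total variation of a signed measure, so it extends to
$\mathcal A=\mathcal B(E)$. Corollary~\ref{cor:main} therefore applies, with $\sigma=C$, to the
proportion of particles in any Borel set.

\section{Proof of the theorem}\label{sec:proof}

\subsection{Two estimates for one time step}

We consider pairs made of a random positive measure $\gamma$ and a deterministic finite positive
measure $\mu\neq0$ such that
\begin{equation}\label{eq:H}
\ee^{-1}\leqslant\gamma(\one)\leqslant1
\qquad\text{and}\qquad
\E\,\ee^{N(\gamma(g)-\mu(g))}\leqslant\exp\pa{\tfrac{25}2N\norm g_\infty^2}
\quad\text{for all }g\in\mathcal B(E).
\end{equation}
The first proposition says that the unnormalized estimator gives such a pair over a short time. It
does not use Assumption $\mathrm U_0$. Set
\[
Z_t:=\exp\pa{-\int_0^t\eta^N_s(V)\dd s}.
\]

\begin{prop}\label{prop:short}
If $\X_0$ is deterministic and $0\leqslant t\leqslant1/\Lambda$, then $\gamma=Z_t\eta^N_t$ and
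$\mu=\eta^N_0Q_t$ satisfy \eqref{eq:H}.
\end{prop}

The second proposition describes what becomes of such an error under the normalized flow. Set
\[
\kappa:=\pa{\frac{5\ee\,C_+}{c_-}}^2,\qquad\rho_s:=\osc\pa{\frac{Q_sf}{Q_s\one}}.
\]

\begin{prop}\label{prop:ratio}
Assume \eqref{eq:U1}, and let $(\gamma,\mu)$ satisfy \eqref{eq:H}. For all $f\in\mathcal B(E)$ and
$s\geqslant0$,
\[
\E\,\ee^{N\pa{\Phi_s(\gamma)(f)-\Phi_s(\mu)(f)}}\leqslant\exp\pa{\kappa\rho_s+2\kappa N\rho_s^2}.
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Fix $T>0$, the case $T=0$ being trivial. Let $n=\lceil\Lambda T\rceil$ and
$t_k=\max(T-k/\Lambda,0)$, so that $T=t_0>t_1>\dots>t_n=0$. Then
\[
\Delta_T(f)=\sum_{k=0}^{n-1}D_k,\qquad
D_k:=\Phi_{T-t_k}(\eta^N_{t_k})(f)-\Phi_{T-t_{k+1}}(\eta^N_{t_{k+1}})(f).
\]
By \eqref{eq:flow}, we have $D_k=\Phi_{k/\Lambda}(\gamma)(f)-\Phi_{k/\Lambda}(\mu)(f)$ with
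\[
\gamma=\frac{Z_{t_k}}{Z_{t_{k+1}}}\,\eta^N_{t_k},\qquad\mu=\eta^N_{t_{k+1}}Q_{t_k-t_{k+1}}.
\]
By the Markov property and Proposition~\ref{prop:short}, this pair satisfies \eqref{eq:H}
conditionally on $\calF_{t_{k+1}}$. Proposition~\ref{prop:ratio} thus gives
\[
\E\pa{\ee^{ND_k}\;\middle|\;\calF_{t_{k+1}}}
\leqslant\exp\pa{\kappa\rho_{k/\Lambda}+2\kappa N\rho_{k/\Lambda}^2}.
\]
The variables $D_j$ with $j>k$ are $\calF_{t_{k+1}}$-measurable, so we can use this bound for
$k=0,1,\dots,n-1$ in turn. Since $2\kappa\leqslant\kappa^2$, we obtain
\[
\E\pa{\ee^{N\Delta_T(f)}\;\middle|\;\calF_0}\leqslant\exp\pa{R+NR^2},
\qquad R:=\kappa\sum_{k\geqslant0}\rho_{k/\Lambda}.
\]
Dividing \eqref{eq:U2} by the lower bound in \eqref{eq:U1} gives
$\rho_s\leqslant2w_1(s)\calN_1(f)/c_-$. As $w_1$ is non-increasing,
$\sum_{k\geqslant0}w_1(k/\Lambda)\leqslant w_1(0)+\Lambda\int_0^\infty w_1$. Hence
$R\leqslant C\calN_1(f)$.
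\end{proof}

\begin{rem}
If the initial particles are i.i.d.\ with law $\eta_0$, then $(\eta^N_0,\eta_0)$ satisfies
\eqref{eq:H} by Hoeffding's lemma. Proposition~\ref{prop:ratio} with $s=T$ then controls the
additional term $\Phi_T(\eta^N_0)(f)-\Phi_T(\eta_0)(f)$. Since
$\kappa\rho_T\leqslant C\calN_1(f)$, Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for
$\eta^N_t(f)-\Phi_t(\eta_0)(f)$, with $2C$ in place of $C$.
\end{rem}

\section{Proof of Propositions~\ref{prop:short} and~\ref{prop:ratio}}\label{sec:props}

\subsection{Products over distinct particles}

Fix a deterministic $\X_0$, a time $t\leqslant1/\Lambda$ and $g\in\mathcal B(E)$. For
$0\leqslant s\leqslant t$, set
\[
g_s:=Q_{t-s}g,\qquad\xi^i_s:=g_s(X^i_s),\qquad\beta^i_s:=\big(Vg_s+S_{\eta^N_s}g_s\big)(X^i_s).
\]
The next lemma is Dynkin's formula for a product of one-particle functions. It says that $\xi^i$
has drift $\beta^i$, and that products of distinct $\xi^i$ obey the ordinary Leibniz rule.

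\begin{lem}\label{lem:product}
For every $I\subset\{1,\dots,N\}$, the process $\prod_{i\in I}\xi^i$ has drift
$\sum_{i\in I}\beta^i\prod_{j\in I\setminus\{i\}}\xi^j$.
\end{lem}

\begin{proof}
Let $F_s(\x)=\prod_{i\in I}g_s(x_i)$ and $W(\x)=\sum_{i\in I}V(x_i)$. Since $\calS$ moves one
coordinate at a time, the claim is that $F_s(\X_s)$ has drift $(WF_s+\calS F_s)(\X_s)$.

Suppose first that there is no selection. Then the processes
$\ee^{-\int_0^sV(X^i_r)\dd r}g_s(X^i_s)$ are independent bounded martingales, so their product over
$i\in I$ is a martingale. By \eqref{eq:ibp}, $F_s(\X_s)$ has drift $(WF_s)(\X_s)$. This holds for
any starting time and configuration, so that
\[
\bP_{s-r}F_s=F_r+\int_r^s\bP_{v-r}(WF_v)\dd v,\qquad0\leqslant r\leqslant s\leqslant t.
\]
To restore the selection, insert this identity in \eqref{eq:duhamel}, exchange the integrals, and
use \eqref{eq:duhamel} again:
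\begin{align*}
\bT_sF_s
&=F_0+\int_0^s\bT_r\calS F_r\,\dd r
+\int_0^s\Big(\bP_v+\int_0^v\bT_r\calS\bP_{v-r}\dd r\Big)(WF_v)\,\dd v\\
&=F_0+\int_0^s\bT_v\big(\calS F_v+WF_v\big)\dd v .
\end{align*}
The same computation is valid from any starting time, and the Markov property gives the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:short}}

\begin{proof}
We have $\gamma(\one)=Z_t\in[\ee^{-1},1]$, because $0\leqslant V\leqslant\Lambda$ and
$\Lambda t\leqslant1$. For the exponential bound, let $g\neq0$ and define
\[
M^i_s:=Z_s\xi^i_s+a^i_s,\qquad
a^i_s:=-\xi^i_0-\int_0^sZ_r\big(\beta^i_r-\eta^N_r(V)\xi^i_r\big)\dd r .
\]
These processes have three properties.

\emph{Their sum is the error.} By \eqref{eq:compat}, $\sum_i\beta^i_r=\eta^N_r(V)\sum_i\xi^i_r$.
The integrals therefore cancel in the sum over $i$, and
\[
\sum_{i=1}^NM^i_t=N\big(Z_t\eta^N_t(g)-\eta^N_0Q_tg\big)=N\big(\gamma(g)-\mu(g)\big).
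\]

\emph{They are bounded.} We have $\norm{g_r}_\infty\leqslant\norm g_\infty$,
$|V-\eta^N_r(V)|\leqslant\Lambda$ and $|S_{\eta^N_r}g_r|\leqslant2\Lambda\norm g_\infty$. Hence
\[
|M^i_t|\leqslant(2+3\Lambda t)\norm g_\infty\leqslant m:=5\norm g_\infty .
\]

\emph{Their products are centered.} For a non-empty $I\subset\{1,\dots,N\}$, expand
\[
\prod_{i\in I}M^i=\sum_{J\subset I}\Big(Z^{|J|}\prod_{i\in I\setminus J}a^i\Big)\prod_{i\in J}\xi^i .
\]
Apply Lemma~\ref{lem:product} and \eqref{eq:ibp} to each term, and regroup according to the index
that is differentiated. The drift of $\prod_{i\in I}M^i$ is then
\[
\sum_{i\in I}\big(Z\beta^i+\dot Z\xi^i+\dot a^i\big)\prod_{j\in I\setminus\{i\}}M^j .
\]
Each bracket vanishes, by the definition of $a^i$ and because $\dot Z=-\eta^N(V)Z$. As $M^i_0=0$,
we get $\E\prod_{i\in I}M^i_t=0$.

We conclude with the argument of Hoeffding and Azuma. By convexity,
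$\ee^y\leqslant\cosh m+\frac ym\sinh m$ for $|y|\leqslant m$. Therefore
\[
\E\,\ee^{\sum_iM^i_t}\leqslant\E\prod_{i=1}^N\Big(\cosh m+\frac{M^i_t}m\sinh m\Big)
=(\cosh m)^N\leqslant\ee^{Nm^2/2},
\]
where the equality is obtained by expanding the product. This is \eqref{eq:H}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ratio}}

\begin{proof}
Replace $g$ by $\theta g$ in \eqref{eq:H}, with $\theta\in\R$, and expand both sides to second
order at $\theta=0$. This shows that
\begin{equation}\label{eq:moments}
\E\,\gamma(g)=\mu(g),\qquad\Var\gamma(g)\leqslant\frac{25}N\norm g_\infty^2
\qquad\text{for all }g\in\mathcal B(E).
\end{equation}
Now take
\[
h:=\frac{\ee^{\lambda s}Q_s\one}{C_+},\qquad
g:=h\cdot\Big(\frac{Q_sf}{Q_s\one}-\Phi_s(\mu)(f)\Big).
\]
By \eqref{eq:U1}, $c_-/C_+\leqslant h\leqslant1$. The number $\Phi_s(\mu)(f)$ is the mean of
$Q_sf/Q_s\one$ under the probability measure proportional to $h\mu$. Hence $\mu(g)=0$ and
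$\norm g_\infty\leqslant\rho_s$. The error to be estimated is the ratio
\[
D:=\Phi_s(\gamma)(f)-\Phi_s(\mu)(f)=\frac AB,\qquad
A:=\gamma(g),\qquad B:=\gamma(h)\geqslant\varepsilon:=\frac{c_-}{\ee\,C_+}.
\]
Note that $\kappa=25/\varepsilon^2$. Since $\E A=0$, the Cauchy-Schwarz inequality and
\eqref{eq:moments} give
\[
\E D=\E\Big(A\Big(\frac1B-\frac1{\E B}\Big)\Big)
\leqslant\frac{\sqrt{\Var A\,\Var B}}{\varepsilon^2}\leqslant\frac{\kappa\rho_s}N .
\]
Since $|D|\leqslant|A|/\varepsilon$, applying \eqref{eq:H} to $\pm2g/\varepsilon$ gives
\[
\E\cosh(2ND)\leqslant\E\cosh(2NA/\varepsilon)\leqslant\ee^{2\kappa N\rho_s^2}.
\]
Finally, $-x\leqslant\ee^{-x}-1$ for all real $x$, so that
$\ee^x-x\leqslant2\cosh x-1\leqslant\cosh2x$. Taking $x=ND$, we obtain
\[
\E\,\ee^{ND}\leqslant N\,\E D+\E\cosh(2ND)
\leqslant\kappa\rho_s+\ee^{2\kappa N\rho_s^2}
\leqslant\ee^{\kappa\rho_s+2\kappa N\rho_s^2}.\qedhere
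\]
\end{proof}

\end{document}
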